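\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\AH}{\mathcal{A}_{\mathrm H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\dH}{\partial_{\mathrm H}}
\newcommand{\act}{\mathfrak{a}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Legendrian contact homology via a spiral]
{Legendrian Contact Homology in $\#^k(S^1\times S^2)$ via a Planar Spiral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ekholm and Ng that computes the
Legendrian contact homology of a link in $\#^k(S^1\times S^2)$ from a
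diagram, including gradings, signs and homology coefficients. A strand
that crosses a $1$-handle off center projects along the Reeb flow to a
spiral in the plane. The algebra of the handle is Chekanov's algebra of a
union of such spirals.
\end{abstract}

\maketitle

\section{Introduction}

Legendrian contact homology is the homology of a differential graded
algebra (DGA) whose generators are Reeb chords and whose differential
counts holomorphic disks. For links in $\R^3$ one can divide by the Reeb
flow. Chords then become crossings, disks become polygons, and one arrives
at Chekanov's DGA \cite{Ch,ENS}.

Ekholm and Ng \cite{EN} found the corresponding formula in
$Y_k=\#^k(S^1\times S^2)$, the boundary of a ball with $k$ Weinstein
$1$-handles. Each handle adds infinitely many generators. Through the
surgery formula \cite{BEE}, their theorem gives access to the Floer theory
of Weinstein $4$-manifolds; see for example \cite{EL}. Karlsson \cite{K2}
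treats higher dimensions, and Asplund and Ekholm \cite{AE} identify the
algebra of a thin handle with that of a Legendrian of one dimension less.
Related combinatorial algebras appear in \cite{AB,ER}.

Here we give a simpler proof of the theorem. In \cite{EN} the strands in a
handle meet its closed Reeb orbit, where one cannot divide by the flow. We
push them to one side of the orbit. All of their chords then lie in a flow
box $\{r<1\}\subset\R^3$, in which each strand projects to a curve that
spirals in and back out. The quadratic terms in the differential of the
handle are the triangles in this picture, and the constant term is the
innermost teardrop; see Figure~\ref{fig}. The gradings can be read from
the same polygons. By contrast, \cite{EN} obtains the constant term
indirectly, from the surgery formula and the vanishing of the symplectic
homology of the ball, or else from an isotopy to a stabilized knot.

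It remains to keep the disks in the regions where we can project them. For
this we use the open mapping theorem, Stokes' theorem and monotonicity.
These replace the comparisons of index with action in \cite{EN} and the
dips added there to the diagram. They also make it unnecessary to compute
any cobordism map.

Several ingredients are borrowed. The handle is Weinstein's \cite{W,G};
for its Reeb dynamics in dimension three see also \cite{FS}.
Lemma~\ref{lem:wall} uses the holomorphic pages of $S^3$, in the spirit of
\cite{HWZ}, and Lemma~\ref{lem:stokes} is a variant of the integrated
maximum principle of Abouzaid and Seidel \cite{AS}. From \cite{EN} we take
the periodic indexing of generators, the description of handle corners by
a half-twist, the inductive normalization of signs, and the idea of
shrinking the handles toward a nonperiodic point of an irrational flow on
$S^3$. The limiting argument there is credited to ideas of Bourgeois--van
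Koert and Hutchings. Shrinking with a controlled conformal factor is also
used by Lazarev \cite{L}.

The paper is arranged as follows. Section~\ref{sec:comb} recalls the
combinatorial DGA. Section~\ref{sec:geom} states the theorem and
constructs the contact forms. Section~\ref{sec:disks} lists the general
facts about holomorphic curves that we use, and then counts the disks.

\section{Combinatorial definition of the algebra}\label{sec:comb}

This section restates the definition in \cite[Section 2]{EN}.

\subsection{Normal form}
Consider an oriented Legendrian tangle in a box in $(\R^3,dz-y\,dx)$, with
generic $xy$ projection and with ends on the left and right sides. It is in
\emph{normal form} if the following holds. On each side the ends form $k$
small clusters, ordered in the same way by $y$ and by $z$, and
corresponding clusters have the same size. If the $n$ ends in a cluster are
labeled $1,\dots,n$ by decreasing $z$, then $y$ decreases with the label on
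the left side and increases with it on the right side. Joining
corresponding ends through $k$ handles gives a link $\Lambda\subset Y_k$.
The resolution of a front in Gompf standard form is of this kind.

We omit the index of the handle from the notation. Put a base point on each
component of $\Lambda$, inside the box.

\subsection{Generators and grading}
The algebra $\A$ is the free algebra over
$\Z[H_1(\Lambda)]=\Z[\mathbf t^{\pm1}]$ on the crossings of the diagram
and, for each handle with $n\ge1$ strands, on symbols
\[
c_{ij}=c_{i+n,j+n},\qquad i,j\in\Z,\quad i<j.
\]
The generator $c^p_{ij}$ of \cite{EN} is $c_{i,j+pn}$. We call the
generators $c_{ij}$ with $1\le i<j\le n$ \emph{short}, and the remaining
$c_{ij}$ \emph{long}.

On the complement of the base points, choose a continuous argument
$\vartheta$ for the tangent vector of the diagram. Here the ends are
regarded as horizontal and $\vartheta$ is continued through the handles.
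Let $\mu(i)=-\vartheta/\pi$ on the strand labeled $i$, and set
$\mu(i+n)=\mu(i)-2$. If $a^+$ and $a^-$ are the upper and lower points of a
crossing $a$, then
\begin{equation}\label{eq:grading}
|a|=\left\lfloor\frac{\vartheta(a^-)-\vartheta(a^+)}{\pi}\right\rfloor,
\qquad |c_{ij}|=\mu(i)-\mu(j)-1.
\end{equation}
The variable of a component has degree $-2$ times its rotation number.

\subsection{Differential}
With $\sigma_i=(-1)^{\mu(i)}$, set
\begin{equation}\label{eq:internal}
\pa c_{ij}=\delta_{i+n,j}+\sum_{i<m<j}\sigma_i\sigma_m\,c_{im}c_{mj}.
\end{equation}

A \emph{polygon} is an immersed disk with boundary on the diagram and with
convex corners, exactly one of which is positive. A corner is positive if
the counterclockwise boundary leaves it along the overstrand. A polygon may
also reach a side of the box between strands $i<j$ of a cluster, and this
counts as a negative corner at the short generator $c_{ij}$.

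Such a corner has sign $1$ on the left side of the box and
$\sigma_i\sigma_j$ on the right side. At a crossing of even degree, the two
quadrants on one chosen side of the understrand have sign $-1$. All other
quadrants have sign $1$. For a crossing $a$, set
\begin{equation}\label{eq:external}
\pa a=\sum_\Delta \sgn(\Delta)\,\mathbf t^{\Delta}\,b_1\cdots b_s.
\end{equation}
The sum is over polygons with positive corner $a$. The $b_i$ are the
negative corners in counterclockwise order, and $\sgn(\Delta)$ is the
product of the signs of all corners. The monomial $\mathbf t^\Delta$
records the signed passages of the boundary through base points, with the
convention that gives $\pa$ degree $-1$.

\section{Geometric constructions}\label{sec:geom}

\subsection{Main result and overview}
Give $\Lambda$ the Lie group spin structure, and write $(\AH(\alpha),\dH)$
for its holomorphic curve DGA over $\Z[\mathbf t^{\pm1}]$ with respect to a
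contact form $\alpha$.

\begin{theorem}[{\cite[Theorem 4.1]{EN}}]\label{thm:main}
Let $\Lambda\subset Y_k$ be a link in normal form. There are contact forms
$\alpha_\epsilon$, $0<\epsilon<\epsilon_0$, for the standard contact
structure on $Y_k$ and a constant $c>0$ such that the following holds, for
suitable almost complex structures and orientations of capping operators.
\begin{enumerate}
\item The generators of $\A$ correspond canonically, preserving degrees, to
distinct Reeb chords of $\Lambda$. All other chords have action at least
$c/\epsilon$.
\item The resulting inclusion $\iota\colon\A\to\AH(\alpha_\epsilon)$
satisfies $\dH\iota=\iota\pa$.
\item The map $\iota$ induces an isomorphism on homology.
\end{enumerate}
\end{theorem}

By (1) and (2), $\iota$ is an isomorphism below any given action once
$\epsilon$ is small. This statement together with (3) is the meaning given
to the theorem in \cite[Section 4.1]{EN}. In this section we construct
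$\alpha_\epsilon$ and find the chords. Degrees, differentials and homology
are treated in Section~\ref{sec:disks}.

\subsection{The one-handle}
Replacing $z$ by $z-xy/2$, we write the contact form on $\R^3$ as
$dz+\frac12r^2d\theta$, where $x+iy=re^{i\theta}$. It has the same
expression in the coordinates
$(x-x_0,\,y-y_0,\,z-z_0+\frac12(x_0y-y_0x))$ centered at any other point.
The \emph{dilation} $(r,\theta,z)\mapsto(\epsilon r,\theta,\epsilon^2z)$
multiplies it by $\epsilon^2$.

Fix a smooth nondecreasing function $F$ with $F(s)=s-1$ for $s\le\frac32$
and $F(s)=1$ for $s\ge4$. Let
\[
V=\{(re^{i\theta},q,p)\in\C\times\R^2\colon q^2=F(r^2+p^2)\},\qquad
\alpha=\tfrac12r^2d\theta+q\,dp+2p\,dq.
\]
The kernel of $d\alpha|_V$ is spanned by
\[
X=F'\pa_\theta+F'p\,\pa_q+q\,\pa_p,
\]
and $\alpha(X)=\frac12F'r^2+q^2+2F'p^2>0$ on $V$. So $\alpha$ is a contact
form on $V$, and its Reeb field is a positive multiple of $X$. The part
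$r^2+p^2\ge4$ of $V$ consists of two sheets $q=\pm1$, on which
$\alpha=dz+\frac12r^2d\theta$ with $z=pq$. Thus $V$ is the usual model of
two copies of $\R^3$ joined by a Weinstein $1$-handle
\cite[Section 6.2]{G}. We have
\begin{equation}\label{eq:flow}
X(r)=0,\qquad X(pq)=q^2+F'p^2.
\end{equation}
Hence $pq$ increases strictly along every trajectory except the hyperbolic
closed orbit $\gamma=\{p=q=0\}$. We call $H=V\cap\{r\le3\}$ the
\emph{handle}.

The set $N=\{r<1,\ p>0\}\subset H$ is invariant, and each trajectory in it
crosses the hemisphere $\{q=0,\ p>0\}$ exactly once. Let $(r,\phi)$ be the
polar coordinates of that crossing, and let $\zeta$ be the Reeb time
elapsed since it. Then
\begin{equation}\label{eq:tube}
(N,\alpha)=\bigl(\{r<1\}\subset\R^3,\ d\zeta+\tfrac12r^2d\phi\bigr).
\end{equation}

\subsection{Strands and spirals}
Let $f\ge0$ be a smooth even function that is supported in $q^2<\frac12$,
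is nonincreasing for $q\ge0$, and equals $\frac12$ for $|q|\le\frac12$.
Define a Legendrian curve $\ell\subset V$ for $q^2\le\frac12$ by
\[
p=f(q),\qquad r^2=1+q^2-f(q)^2,\qquad
\frac{d\theta}{dq}=-\frac{2(qf'+2f)}{r^2},\qquad\theta(0)=0.
\]
Continue both ends with $p=0$ and $\theta$ constant, so that they become
rays in the planes $z=0$ of the two sheets. Note that $r$ increases
strictly along both halves of $\ell$. Scaling $f$ to zero deforms $\ell$ to
the standard strand $\{p=\theta=0\}$.

Given angles $0=\theta_1<\dots<\theta_n<1$, let $\ell_i$ be the rotation of
$\ell$ by $-\theta_i$. Set $\theta_{i+n}=\theta_i+2\pi$.

The curve $\ell$ lies in $N$ exactly when $|q|<\frac12$. There $p=\frac12$
and $X=\pa_\theta+p\,\pa_q+q\,\pa_p$, so
\[
r^2=\tfrac34+q^2,\qquad \psi:=-\phi=\operatorname{artanh}(2q)-\theta(q).
\]
Since $d\theta/dq=-2/r^2$, the map $q\mapsto\psi$ is an odd increasing
diffeomorphism from $(-\frac12,\frac12)$ onto $\R$. Thus $\ell\cap N$
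projects to a spiral $r=g(\psi)$, where $g$ is even, $g'(\psi)>0$ for
$\psi>0$, and $\frac34\le g^2<1$. The lifts of the $n$ rotated spirals to
the $(\psi,r)$ half-plane are the graphs
\[
C_i=\{r=g(\psi-\theta_i)\},\qquad i\in\Z.
\]
The coordinates $(\psi,r)$ are positively oriented.

\begin{figure}[ht]
\begin{tikzpicture}
\fill[gray!30] plot[domain=-180:180,samples=90]
  (\x:{0.6+0.9*(\x/360)*(\x/360)});
\draw[thick] plot[domain=-410:410,samples=220]
  (\x:{0.6+0.9*(\x/360)*(\x/360)});
\node at (-1.25,0) {$c_{12}$};
\node at (1.95,0) {$c_{13}$};
\begin{scope}[shift={(6.5,-0.9)}]
\fill[gray!30] plot[domain=0:-0.75] (\x,{0.5*(\x+1.5)*(\x+1.5)})
  -- plot[domain=-0.75:0.75] (\x,{0.5*(\x)*(\x)})
  -- plot[domain=0.75:0] (\x,{0.5*(\x-1.5)*(\x-1.5)}) -- cycle;
\draw[thick] plot[domain=-2.4:0.4] (\x,{0.5*(\x+1.5)*(\x+1.5)});
\draw[thick] plot[domain=-1.8:1.8] (\x,{0.5*(\x)*(\x)});
\draw[thick] plot[domain=-0.4:2.4] (\x,{0.5*(\x-1.5)*(\x-1.5)});
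\node at (-2.7,0.5) {$C_i$};
\node at (2.15,1.7) {$C_m$};
\node at (2.7,0.5) {$C_j$};
\node at (0.45,1.12) {$c_{ij}$};
\node at (-0.75,-0.2) {$c_{im}$};
\node at (0.75,-0.2) {$c_{mj}$};
\end{scope}
\end{tikzpicture}
\caption{Left: the spiral for $n=1$, with its teardrop. Right: a triangle
in the $(\psi,r)$ half-plane.}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:chords}
The chords of $\ell_1\cup\dots\cup\ell_n\subset V$ lie in $N$ and are
nondegenerate. They are the crossings $c_{ij}=C_i\cap C_j$, $i<j$, taken
modulo $(i,j)\sim(i+n,j+n)$. At $c_{ij}$ the overstrand is $C_i$, and the
radius and action are
\[
r(c_{ij})=g\Bigl(\frac{\theta_j-\theta_i}{2}\Bigr),\qquad
\act(c_{ij})=\int_0^{(\theta_j-\theta_i)/2}g(\psi)^2\,d\psi.
\]
\end{lemma}

\begin{proof}
The strands miss $\gamma$ and $\{r<1,\ p<0\}$. Any other trajectory outside
$N$ has constant $r\ge1$, and $q$ does not vanish on it. All points of the
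strands with a given $r$ and a given sign of $q$ have the same value of
$pq$. By \eqref{eq:flow}, such a trajectory meets the strands at most once.

In $N$, the graphs $C_i$ and $C_j$ meet only at
$\psi=(\theta_i+\theta_j)/2$. There $C_i$ has positive slope and $C_j$ has
negative slope. The height along $C_i$ is
$\zeta=\frac12\int_0^{\psi-\theta_i}g^2$, which gives the rest.
\end{proof}

In particular, radius increases with action. Short chords have action less
than $\theta_n$, and long chords have action greater than $1$.

\subsection{The open manifold and the link}
Choose $2k$ points on a large circle about the origin in the plane $z=0$,
with $k$ of them in $x<0$ and $k$ in $x>0$. Pair them by their order in $y$.
The segments from the origin to these points are Legendrian. We take the
points so far apart that the vertical cylinders of radius $3$ about them
are disjoint and each meets only its own segment. Replace each pair of
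cylinders by a copy of $H$, rotating the gluing maps so that the ends of
$\ell$ continue the segments. Call the result $(Y^\circ,\alpha)$. The
segments and the copies of $\ell$ form a Legendrian bouquet $\Gamma$ of $k$
circles.

\begin{lemma}\label{lem:link}
For any small $\delta>0$, we can represent $\Lambda$ within distance
$\delta$ of $\Gamma$ as follows. In each handle it is
$\ell_1\cup\dots\cup\ell_n$, with $\theta_n<\delta$. Outside the handles,
its projection is the given diagram, scaled down and with its ends extended
by disjoint graphs over the $x$-axis. All crossings of the diagram have
action less than $\delta$.
\end{lemma}

\begin{proof}
Dilate the tangle into a small neighborhood of the origin. Join the first
strand of each cluster to $\ell_1$ by a Legendrian arc along the
corresponding segment, with a small bump in its projection to correct the
height. The projections of these arcs can be taken to be disjoint graphs.

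Describe the other strands by fronts $z_i(x)$ for the form $dz-y\,dx$. Their
projections are disjoint if each $z_i-z_{i+1}$ has negative derivative in
the direction of the handle. At the box, this difference is positive and has
negative derivative, by the definition of normal form. On the rays issuing
from a point with $x=x_0$, it is a positive multiple of $(x-x_0)^2$, and the
multiple tends to zero with $\theta_n$. So for small $\theta_n$ we can
interpolate monotonically, making most of the decrease far from the origin,
where the clusters are well separated.

Sliding the feet of the handles back along the added arcs and scaling $f$ to
zero recovers the standard closure of the tangle. By Gray stability, the
link we have constructed represents $\Lambda$.
\end{proof}

The handles are invariant under the Reeb flow. Hence the chords of
$\Lambda\subset Y^\circ$ are exactly the generators of $\A$.

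Thicken $\Gamma$ to a surface $P$ transverse to the Reeb field. It is a disk
with $k$ bands. Flowing $P$ for a short time gives a neighborhood
\[
U=P\times(-\eta,\eta),\qquad \alpha=dz+\alpha|_P,\qquad \eta<\tfrac12,
\]
which we fix independently of $\delta$. For small $\delta$, the link lies
in $U$, and the chords in $U$ are the diagram chords and the short chords.

\subsection{The closed manifold}
On the unit sphere $S^3\subset\C^2$, with $z_j=r_je^{i\varphi_j}$, the form
\[
\alpha_S=\frac{r_1^2\,d\varphi_1+r_2^2\,d\varphi_2}{\sqrt2\,r_1^2+r_2^2}
\]
defines the standard contact structure. Its Reeb field is
$\sqrt2\,\pa_{\varphi_1}+\pa_{\varphi_2}$. Flowing the page $\{z_2>0\}$
identifies the hemisphere $\{\operatorname{Re}z_2>0\}$, with its contact
form, with $\{r^2<\sqrt2,\ |z|<\pi/2\}\subset\R^3$. Let $o$ be the point
$(1,0,0)$ in this chart. At $o$ we have $z_1\ne0$ and $|z_2|>\frac12$.

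Outside a large cylinder $B=\{r\le C,\ |z|\le C\}$, the manifold $Y^\circ$
agrees with $\R^3$. Call the remaining compact part the \emph{core}. We take
it to contain $U$ and all chords. Using coordinates centered at $o$, remove
the $\epsilon$-dilate of $B$ from $S^3$, and insert the core with the form
$\epsilon^2\alpha$. The result is $(Y_k,\alpha_\epsilon)$.

Let $K\subset Y_k$ be the modified open hemisphere. Up to the factor
$\epsilon^2$, it is an open subset of $Y^\circ$ containing the core. We call
a chord \emph{interior} if it lies in $K$, and \emph{exterior} otherwise.
The interior chords are the generators of $\A$.

\begin{lemma}\label{lem:scale}
There is $c>0$ such that the following holds for small $\epsilon$.
\begin{enumerate}
\item Exterior chords have action at least $c/\epsilon$.
\item For $s\ge0$, the pairs $(Y_k,\Lambda)$ with parameters $\epsilon$ and
$e^{-s}\epsilon$ are identified by a contactomorphism that is the identity
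near $Y_k-K$. Under it,
$\alpha_{e^{-s}\epsilon}\le e^{s/2}\alpha_\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An exterior chord contains a trajectory of $\alpha_S$ that crosses the
opposite hemisphere and has both ends within $O(\epsilon)$ of $o$. Its action
is $2\pi m+O(\epsilon)$, where $m\ge1$ and $\sqrt2\,m-m'=O(\epsilon)$ for
integers $m,m'$. Since $|2m^2-m'^2|\ge1$, the number $m\epsilon$ is bounded
away from zero.

(2) In coordinates centered at $o$, take a contact Hamiltonian
$-\chi(r)G(z)$ supported in the hemisphere. We require $0\le\chi\le1$ and
$G'\ge-\frac12$, with $\chi=1$ and $G=2z$ near $0$. Near $o$, its time $s$
flow is the dilation by $e^{-s}$, so it extends by the identity of the core.
Along the flow, the logarithm of the conformal factor has derivative
$-\chi G'\le\frac12$.
\end{proof}

Every exterior chord passes through
$O=\{\operatorname{Re}z_2<-\frac12\}$. So does every closed orbit, other
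than the covers of the nondegenerate orbits $\gamma$ and $\{z_2=0\}$. We may
therefore make $\alpha_\epsilon$ generic by a perturbation supported in
$\overline O$. We take it so small that Lemma~\ref{lem:scale} continues to
hold, with a smaller $c$ and with the inequality
$\alpha_{e^{-s}\epsilon}<2e^{s/2}\alpha_\epsilon$.

\section{Holomorphic disks and Legendrian homology}\label{sec:disks}

\subsection{General facts}
An almost complex structure $J$ on a symplectization $\R_t\times M$ is
\emph{adapted} if it is $\R$-invariant, takes $\pa_t$ to the Reeb field $R$,
and restricts to a $d\alpha$-compatible structure on $\ker\alpha$.
Multiplying $\alpha$ by a constant only rescales $t$, so we ignore the factor
$\epsilon^2$ when working in $K$. We say that a curve lies in a subset of $M$
if its projection to $M$ does.

A \emph{disk} is a finite energy $J$-holomorphic map $u$ from a punctured
disk $D$, with boundary on $\R\times\Lambda$. It has one positive boundary
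puncture, and any number of negative boundary and interior punctures. The
form $u^*d\alpha$ is nonnegative, and it vanishes at a point only if $du$
takes values in $\langle\pa_t,R\rangle$ there. Its integral is the positive
action minus the sum of the negative actions.

The differential $\dH$ counts disks of index one modulo translation, with
interior punctures capped by planes in the filling \cite{BEE}. A disk from
$a$ to $b_1\cdots b_s$ without interior punctures has index
$|a|-|\mathbf t^u\,b_1\cdots b_s|$, where $\mathbf t^u$ is defined as for
polygons. Reversing the orientation of a capping operator changes the sign of
the corresponding generator. Besides $\dH^2=0$, monotonicity and positivity
of intersections, we use three standard results.

\smallskip
(F1) \emph{Transversality and compactness} \cite{DR2,BEHWZ,Ab}. A generic
perturbation of $J$, in an open set meeting the positive chord, makes the
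moduli spaces of disks regular. The same holds for paths of almost complex
structures. A sequence of disks with fixed asymptotics that lies in a compact
set has a subsequence converging to a building of the same total index.

\smallskip
(F2) \emph{Polygons.} Let $M=P\times\R$ with $\alpha=dz+\beta$, where $P$ is a
surface with trivialized tangent bundle and $d\beta$ is an area form. Let $J$
be lifted from a complex structure on $P$. Then chords are graded by the first
formula in \eqref{eq:grading}, $J$ is regular, and projection is a bijection
from index one disks modulo translation to polygons
(\cite[Section 7]{ENS}, \cite[Theorem 2.1]{DR1}). For the Lie group spin
structure, orientations can be chosen so that each disk has the sign
$\sgn(\Delta)$ of its polygon (\cite[Theorem 4.32]{EES}; see \cite{K1} for the
passage to the symplectization). The sign rule is stated in \cite{EES} for the
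plane. It concerns the linearized boundary condition of one polygon at a time,
so it applies to $P$ through an immersion $P\to\R^2$ in the homotopy class of
the trivialization.

\smallskip
(F3) \emph{Change of contact form} (\cite{BEE}, \cite[Appendix B]{E}). Let
$\alpha'<C\alpha$ be generic forms for the same contact structure on $Y_k$.
Counting disks in the cobordism between them gives a DGA map
$\Phi\colon\AH(\alpha)\to\AH(\alpha')$, which multiplies actions by at most
$C$. Let $\Psi$ be the analogous map in the other direction. Below any given
action, $\mathrm{id}-\Psi\Phi=\dH\Theta+\Theta\dH$. Here $\Theta$ counts
possibly broken disks, with positive punctures at the letters of its argument,
for a path of almost complex structures. If the two contact forms and their
adapted structures agree near a compact set, then all these almost complex
structures can be taken to agree with them near that set.

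\begin{remark}
Fact (F3) is the general invariance of Legendrian contact homology, and the
construction of $\Theta$ uses abstract perturbations. It is assumed in
\cite{EN} as well, and its status is discussed in Appendix~A there. We use it
only for part (3) of Theorem~\ref{thm:main}.
\end{remark}

Fix a complex structure on $P$. We call an adapted $J$ on $\R\times Y_k$
\emph{admissible} if it is lifted from $P$ over $U$ and if, near $\pa K$, it
is the pullback of the complex structure of $\C^2$ by
$(t,z_1,z_2)\mapsto(e^{\sqrt2\,t}z_1,e^tz_2)$. We use a generic admissible
$J$. Long and exterior chords leave the two regions where $J$ is prescribed,
so (F1) gives regularity for their disks. For the other chords, regularity
will follow from Lemma~\ref{lem:thin} and (F2).

To define degrees, trivialize $TP$ by a vector field that equals $\pa_x$ on
the box and runs along the bands. The resulting trivialization of the contact
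planes along $\Gamma$ extends to $Y_k$, because their first Chern class
vanishes and $H^1(Y_k)\cong H^1(\Gamma)$.

\subsection{Confining the disks}
A \emph{wall} in $M$ is a closed set $W$, disjoint from $\Lambda$, of the form
$W=h^{-1}([0,\infty))$. Here $h$ is a complex function on a neighborhood of
$W$ such that $e^{\tau t}h$ is $J$-holomorphic for some $\tau>0$.

The sphere $\pa K$ is the union of two walls, with $h=\pm iz_2$. For the
standard $J$ on $\R\times\R^3$, lifted from $\C$, the function $t-r^2/4+iz$ is
holomorphic. Exponentiating it shows that horizontal planes that miss the link
are walls.

\begin{lemma}\label{lem:wall}
A disk whose positive chord misses a wall $W$ does not meet $W$.
\end{lemma}

\begin{proof}
Let $v=(e^{\tau t}h)\circ u$ and $E=u^{-1}(\R\times W)$. The set $E$ is closed,
and it misses $\pa D$ and a neighborhood of the positive puncture. On $E$, the
function $v$ is nonnegative and tends to zero at the negative punctures. So if
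$E$ is nonempty, then $v|_E$ attains its maximum. Near a maximum point $v$ must
be constant. Otherwise it would be open and would take larger real values, at
points that also belong to $E$. The set of maximum points is thus open and
closed in $D$, which is impossible since it misses $\pa D$.
\end{proof}

\begin{corollary}\label{cor:K}
A disk with positive puncture at an interior chord lies in $K$, and so do all
its asymptotic chords and orbits. This uses only the form of $J$ near
$\R\times\pa K$.
\end{corollary}

\begin{proof}
The disk lies in $K$ by Lemma~\ref{lem:wall}, so its asymptotics lie in
$\overline K$. The Reeb flow crosses $\pa K$ transversely except along the
orbit $\{z_2=0\}$. At a puncture asymptotic to that orbit, $(e^tz_2)\circ u$
would extend holomorphically by zero. Its real part could then not be positive
on a punctured neighborhood.
\end{proof}

Next let $T\subset M$ be a closed region. Suppose that near each component of
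$\pa T$ there are coordinates in which $\alpha=dz+\frac12r^2d\theta$ and
$T=\{r\le\rho\}$. An \emph{excursion} of a disk is a maximal arc of its boundary
circle, punctures included, that is mapped outside $T$.

\begin{lemma}\label{lem:stokes}
Let $u$ be a disk with positive chord in $T$ and with asymptotics disjoint from
$\pa T$. Suppose that $u$ and $u|_{\pa D}$ are transverse to $\R\times\pa T$. If
$z$ has the same value at the two ends of every excursion, then $u$ lies in $T$.
\end{lemma}

\begin{proof}
Let $D'$ be the closure of the part of $D$ mapped outside $T$. Orient the compact
$1$-manifold $E=u^{-1}(\R\times\pa T)$ as part of $\pa D'$. Along $E$ we have
$u^*dr\ne0$, so $u^*d\alpha=u^*(r\,dr\wedge d\theta)$ is positive. Since $r$
decreases in the outward direction, $d\theta$ is negative on $E$. The endpoints
of $E$ are those of the excursions, so $\int_Edz=0$. Finally, $\alpha$ vanishes
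on $\Lambda$, and $D'$ has only negative punctures. If $E$ were nonempty, Stokes'
theorem would give
\[
0\le\int_{D'}u^*d\alpha\le\int_Eu^*\alpha=\tfrac12\rho^2\int_Ed\theta<0.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:N}
A disk with positive puncture at $c_{ij}$ lies in
$K\cap N\cap\{r\le r(c_{ij})\}$. In particular, it has no interior punctures.
\end{corollary}

\begin{proof}
We work in $M=K$ and apply Lemma~\ref{lem:stokes} twice, with $\rho$ generic.
First take $T=H\cap\{r\le\rho\}$ with $2<\rho<3$. The link meets $\pa T$ only at
$z=0$, so the disk stays in the handle. Its negative chords have action at most
$\act(c_{ij})$, and hence radius at most $r(c_{ij})$.

Now take $T=N\cap\{r\le\rho\}$ with $r(c_{ij})<\rho<1$, in the coordinates
\eqref{eq:tube}. An excursion contains no puncture, so it is a path in one strand
$\ell_m$. Since $\ell_m\cap T$ is an interval, the excursion ends where it began.
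\end{proof}

\begin{lemma}\label{lem:thin}
If $\delta$ is small, independently of $\epsilon$, then every disk with positive
puncture at a diagram chord or a short chord lies in a fixed compact subset of
$U$. This holds both in $Y_k$ and in $P\times\R$.
\end{lemma}

\begin{proof}
Fix a compact neighborhood $U'\subset U$ of $\Gamma$. For small $\delta$, the link
stays a definite distance from $\pa U'$. A disk that leaves $U'$ passes, after
translation, through $\{0\}\times\pa U'$. By monotonicity, its part in $\{t\le1\}$
then has $d(e^t\alpha)$-area at least some $\hbar>0$, which depends only on $U'$
and $J|_U$. By Stokes' theorem this area is $e\int_{\{t=1\}}u^*\alpha$, and the
integral is at most the action of the positive chord. Thus $\hbar<e\delta$, which
is false for small $\delta$.
\end{proof}

We fix such a $\delta$ from now on.

\subsection{Handle disks}

\begin{lemma}\label{lem:handle}
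The degrees of the chords in a handle satisfy $|c_{ij}|=|c_{im}|+|c_{mj}|+1$ for
$i<m<j$, and $|c_{i,i+n}|=1$. Moreover,
\begin{equation}\label{eq:pm}
\dH c_{ij}=\kappa_i\,\delta_{i+n,j}
+\sum_{i<m<j}\nu_{imj}\,\sigma_i\sigma_m\,c_{im}c_{mj}
\end{equation}
for some signs $\kappa_i,\nu_{imj}\in\{\pm1\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:tube}, we may view $S=\Lambda\cap N$ as a union of $n$ Legendrian
lines in $\R^3$. Its projection contains two kinds of polygons, shown in
Figure~\ref{fig}. For $i<m<j$, the graphs $C_i,C_m,C_j$ bound a triangle with
positive corner $c_{ij}$ and negative corners $c_{im},c_{mj}$. The arc
$|\psi-\theta_i|\le\pi$ of $C_i$ closes up in the plane, and it bounds a teardrop
about the origin with positive corner $c_{i,i+n}$. Polygons have index one, which
gives the relations between degrees. These relations also hold in $Y_k$, because
$K\cap N$ is contractible and contains no base point.

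Let $J'$ be any adapted structure on $\R\times\R^3$ that is standard outside a
compact subset of $\R^3$. Let $u$ be a $J'$-disk on $S$ with positive puncture
$c_{ij}$. By the second step in the proof of Corollary~\ref{cor:N}, it lies in
$\{r\le r(c_{ij})\}$. Fix $\rho$ with $r(c_{ij})<\rho<1$. Lemma~\ref{lem:wall},
applied in $\{r<\rho\}$ to two distant horizontal planes, confines $u$ to a fixed
compact set.

Lift the boundary of $u$ to the $(\psi,r)$ half-plane, starting along $C_i$. The
negative punctures are then $c_{i_0i_1},\dots,c_{i_{s-1}i_s}$ with
$i=i_0<\dots<i_s=j-dn$, where $d$ is the winding number of the boundary about the
origin. So $d$ is the intersection number of $u$ with the holomorphic plane
$\{r=0\}$, and $d\ge0$. The relations between degrees give
\[
\operatorname{ind}(u)=2d+s-1.
\]
If $d=0$, then $s\ge1$. If also $s=1$, then $u$ has zero $d\alpha$-area and is a
trivial strip. Hence every nontrivial disk has index at least one, and index one
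means $(d,s)=(0,2)$ or $(1,0)$. It follows that index one disks cannot break as
$J'$ varies. By (F1), their signed count is the same for all regular $J'$.

For the standard structure, (F2) says that we are counting polygons. The corners
of a polygon determine its boundary, since the components of $S$ are lines. When
$(d,s)=(1,0)$, the boundary is a simple closed curve. When $(d,s)=(0,2)$, the
polygon misses the origin and lifts to the half-plane, where its boundary is again
simple. An immersed disk in the plane with simple boundary is embedded. So the
teardrop and the triangles are the only polygons, and each count is $\pm1$.

Finally we return to $Y_k$. The set $K\cap N\cap\{r\le\rho\}$ is a flow box whose
two ends lie on the walls of $\pa K$. Prolong it slightly past them, view it in
$\R^3$ by \eqref{eq:tube}, and extend $J$ from it to a structure $J'$ as above. The
two ends are now walls in $\{r<\rho\}$, so the $J'$-disks with positive puncture
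$c_{ij}$ lie in the flow box. By Corollary~\ref{cor:N}, the $J$-disks do too. The
moduli spaces therefore coincide.
\end{proof}

\subsection{Diagram disks}

\begin{lemma}\label{lem:diagram}
All interior chords have the degrees \eqref{eq:grading}. The capping operators of
the diagram chords and short chords can be oriented so that $\dH=\pa$ on these
chords.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:thin} and (F2), the disks in question are the polygons of the
projection of $\Lambda$ to $P$. Draw each band from west to east, beginning at the
right side of the box and ending at the left side. For small $\delta$, the strands
are graphs over its core. Strands $i<j$ cross exactly once, at $c_{ij}$, where the
overstrand $i$ has the larger slope. This crossing therefore has degree
$\mu(i)-\mu(j)-1$. The degrees of the long chords follow from
Lemma~\ref{lem:handle}, and those of the diagram chords are given by (F2).

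The east and west quadrants at $c_{ij}$ are negative, and the other two are
positive. When its degree is even, we put the signs $-1$ in the west and south
quadrants. Thus these two quadrants always have sign $\sigma_i\sigma_j$, and the
other two have sign $1$.

Consider a polygon with positive corner in the box. It cannot cover a region
adjacent to $\pa P$, so it can leave the box only along segments joining two
strands $i<j$ of a cluster. Sweep such a segment along the band. Its endpoints can
change strands only at a corner, and at a negative corner the segment shrinks to a
point. The segment therefore sweeps out exactly the wedge between the two strands,
ending at $c_{ij}$. Cutting off these wedges gives a bijection with the polygons in
\eqref{eq:external}. A wedge from the right side of the box has sign
$\sigma_i\sigma_j$, and a wedge from the left side has sign $1$, as required.

Now let $c_{ij}$ be short. By Corollary~\ref{cor:N}, the coefficient of
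$c_{im}c_{mj}$ in \eqref{eq:pm} is the sign of the triangle that strands $i,m,j$
form in the band. At $c_{ij},c_{im},c_{mj}$, this triangle occupies either the
south, east and west quadrants, or the north, west and east quadrants. In both
cases its sign is $\sigma_i\sigma_m$.
\end{proof}

\subsection{Signs of the long chords}

\begin{lemma}\label{lem:signs}
The capping operators of the long chords can be oriented so that all $\kappa_i$ and
$\nu_{imj}$ in \eqref{eq:pm} equal $1$.
\end{lemma}

\begin{proof}
By induction on $j-i\ge2$, choose the sign of $c_{ij}$ so that $\nu_{i,i+1,j}=1$.
By Lemma~\ref{lem:diagram}, this changes no short chord. The coefficient of
$c_{il}c_{lm}c_{mj}$ in $\dH^2c_{ij}=0$ gives
\[
\nu_{ilm}\,\nu_{imj}=\nu_{ilj}\,\nu_{lmj},\qquad i<l<m<j.
\]
Taking $l=i+1$, we get $\nu_{imj}=\nu_{i+1,m,j}=\dots=\nu_{m-1,m,j}=1$.

The linear part of $\dH^2c_{i,i+n+1}$ is now $(\kappa_i-\kappa_{i+1})\,c_{i,i+1}$,
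so all $\kappa_i$ are equal. If they equal $-1$, multiply $c_{i,j+pn}$ by $(-1)^p$
for $1\le i,j\le n$. This reverses the constant terms, and it preserves the short
chords and the quadratic terms.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Part (1) follows from Lemmas~\ref{lem:chords}, \ref{lem:link}, \ref{lem:scale}(1)
and \ref{lem:diagram}. Part (2) follows from Lemmas~\ref{lem:handle},
\ref{lem:diagram} and \ref{lem:signs}.

For part (3), we show that the quotient complex $\AH(\alpha_\epsilon)/\A$ is acyclic.
Let $x\in\AH(\alpha_\epsilon)$ satisfy $\dH x\in\A$, and let $L$ bound the actions of
the words in $x$. Choose $s$ so large that
\[
2e^{s/2}L<c\,e^s/\epsilon.
\]
Apply (F3) to $\alpha_\epsilon$ and $\alpha_{e^{-s}\epsilon}$, keeping all almost
complex structures fixed near $\pa K$. By Corollary~\ref{cor:K}, applied to each level
of a broken disk, the maps $\Phi$, $\Psi$ and $\Theta$ take $\A$ to $\A$. By
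Lemma~\ref{lem:scale}, the action of $\Phi(x)$ is less than that of every exterior
chord, so $\Phi(x)\in\A$. Therefore
\[
x-\dH\Theta x=\Psi\Phi x+\Theta\dH x\in\A,
\]
and $x$ is a boundary in the quotient. \qed

\end{document}
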